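\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ap}{Ap}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\HH}{\mathsf{H}}

\begin{document}

\title[Arbitrary gluings and Hilbert functions]{Arbitrary Gluings and Hilbert Functions of Monomial Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 13H10, 13D40; Secondary 13A30, 14H20, 20M14}
\keywords{Hilbert function of local ring, tangent cone, monomial
curve, numerical semigroup, semigroup gluing, nice gluing, specific
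gluing}

\begin{abstract}
We prove that if two monomial curves have non-decreasing Hilbert
functions, then so do all but finitely many of their gluings. Nothing
is assumed about the tangent cones or about the form of the gluing,
and the exceptions are confined by explicit bounds which cannot be
improved. We also find the exact hypothesis for the gluing theorems of
Arslan, Mete and \c{S}ahin and of Jafari and Zarzuela: one numerical
condition is necessary and sufficient for gluing with a given curve to
preserve non-decreasing Hilbert functions, and also for it to preserve
Cohen-Macaulay tangent cones.
\end{abstract}

\maketitle

\section{Introduction}

In this article, we determine how far the gluing of numerical
semigroups, introduced by Rosales \cite{ros}, preserves the
monotonicity of Hilbert functions. Two numerical semigroups $S_1$ and
$S_2$ have infinitely many gluings $qS_1+pS_2$, one for each coprime
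pair of nonzero non-generators $p\in S_1$ and $q\in S_2$. Our starting
point is a question raised by Arslan, Mete and \c{S}ahin \cite{ams}:

\begin{quotation}
\textit{Question}. Does a gluing of two monomial curves with
non-decreasing Hilbert functions again have a non-decreasing Hilbert
function?
\end{quotation}

Generalizing the nice extensions of \cite{am}, they gave a positive
answer when the gluing is \emph{nice} and the second curve has a
Cohen-Macaulay tangent cone \cite[Theorem 3.1]{ams}. They also showed
that such gluings preserve Cohen-Macaulay tangent cones
\cite[Theorem 2.6]{ams}. Jafari and Zarzuela \cite{jz} extended both
theorems to \emph{specific} gluings, and deduced a positive answer for
all but finitely many $p$ when $q$ is fixed. Their bound on $p$ grows
with $q$, and infinitely many gluings of the same two curves can stay
outside its reach. When both tangent cones are Cohen-Macaulay, a
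positive answer follows from a theorem of Puthenpurakal
\cite[Theorem 3.3]{put} on modules of projective dimension one. The
question was motivated by Rossi's conjecture that one-dimensional
Gorenstein local rings have non-decreasing Hilbert functions, which has
since been disproved by Oneto, Strazzanti and Tamone \cite{ost}.

We show that, for any two curves as in the question, the answer is
positive with at most finitely many exceptional pairs $(p,q)$. More
precisely, let $r_1,r_2$ be the reduction numbers of the two curves. If
the first curve has a non-decreasing Hilbert function and the order of
$p$ is at least $r_1+r_2-1$, then the gluing has a non-decreasing
Hilbert function. This holds for every $q$ and with no hypothesis on
the second curve (Theorem \ref{main}). A second bound, in terms of an
invariant measuring the failure of the Cohen-Macaulay property, can
exclude exceptions altogether (Theorem \ref{delta}). Neither bound can
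be lowered (Corollary \ref{sharp}).

We also replace the nice and specific conditions by one that is
necessary and sufficient, when the first curve is allowed to vary
(Theorem \ref{tame}). As a consequence, the conclusion of
\cite[Theorem 3.1]{ams} fails for \emph{every} second curve whose
tangent cone is not Cohen-Macaulay (Corollary \ref{converse}). Thus
exceptions do occur, even among nice gluings. Our examples have large
embedding dimension, and we do not settle the question in affine
4-space; Remark \ref{four} says what remains of that case.

We now fix the notation. Let $K$ be a field, $\NN=\{0,1,2,\dots\}$, and
let $S\subset\NN$ be a numerical semigroup with least positive element
$m$. The \emph{order} $\ord(s)$ of $s\in S$ is the largest number of
nonzero elements of $S$ with sum $s$. It is the length of a longest
expression of $s$ in any set of nonzero generators, and
$\ord(s+s')\geq\ord(s)+\ord(s')$. The Hilbert function of the local
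ring $K[[S]]$ of the corresponding monomial curve is
\[
H(n)=\#\{s\in S:\ord(s)=n\}.
\]
It is non-decreasing exactly when the polynomial
$h(z)=(1-z)\sum_{n}H(n)z^n$ has non-negative coefficients. The
\emph{reduction number} is the least $r\geq0$ such that every $s$ of
order greater than $r$ satisfies $s-m\in S$ and
$\ord(s-m)=\ord(s)-1$. We say that $s$ \emph{jumps} if
$\ord(s+m)\geq\ord(s)+2$. The tangent cone of $S$ is Cohen-Macaulay if
and only if no element jumps \cite[Theorem 7]{garcia}. Finally,
$\Ap(S,q)=\{s\in S:s-q\notin S\}$ is the Ap\'ery set of a nonzero
$q\in S$.

\section{Tame Gluings of Semigroups and Monomial Curves}

We begin with the definition of gluing and a formula for the orders in
a glued semigroup.

\begin{definition}[\cite{ros}]
Let $S_1$ and $S_2$ be numerical semigroups with minimal generators
$m_1<\dots<m_l$ and $n_1<\dots<n_k$. Let $p\in S_1$ and $q\in S_2$ be
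coprime elements, each of order at least two. The numerical semigroup
\[
S=qS_1+pS_2=\langle qm_1,\dots,qm_l,pn_1,\dots,pn_k\rangle
\]
is a \emph{gluing} of $S_1$ and $S_2$.
\end{definition}

We write $\ord_i$, $H_i$, $h_i$, $r_i$ for the invariants of $S_i$, and
$\ord$, $H$, $h$ for those of $S$. Throughout,
\[
b=\ord_1(p),\qquad a=\ord_2(q),\qquad
A_q(z)=\sum_{\nu\in\Ap(S_2,q)}z^{\ord_2(\nu)}.
\]
The use of Ap\'ery sets to compute orders in a gluing comes from
\cite{jz}.

\begin{lemma}\label{order}
Every $u\in S$ can be written uniquely as $u=qs+p\nu$ with $s\in S_1$
and $\nu\in\Ap(S_2,q)$. The pairs $(s_1,s_2)\in S_1\times S_2$ with
$u=qs_1+ps_2$ are the pairs $(s-jp,\nu+jq)$ with $j\geq0$ and
$s-jp\in S_1$, and
\begin{equation}\label{ord}
\ord(u)=\max\{\ord_1(s-jp)+\ord_2(\nu+jq): j\geq0,\ s-jp\in S_1\}.
\end{equation}
\end{lemma}

\begin{proof}
If $u=qs_1+ps_2$, then $u$ determines $s_2$ modulo $q$, because
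$\gcd(p,q)=1$. So $s_2=\nu+jq$, where $j\geq 0$ and $\nu$ is the least
element of $S_2$ in that class, and $s=s_1+jp$. This proves the first
two claims. An expression of $u$ in the generators of $S$ amounts to
such a pair together with expressions of $s_1$ and $s_2$, which gives
\eqref{ord}.
\end{proof}

Let $\ord^0(u)=\ord_1(s)+\ord_2(\nu)$ be the term $j=0$ of \eqref{ord}.
Then $\ord^0(u)\leq\ord(u)$, with equality if $s\notin p+S_1$, and
\begin{equation}\label{expected}
(1-z)\sum_{u\in S}z^{\ord^0(u)}=h_1(z)A_q(z).
\end{equation}

A gluing is nice \cite{ams} if $q=an_1$ and $a\leq b$. It is specific
\cite{jz} if $\ord_2(s+q)\leq\ord_2(s)+b$ for all $s\in S_2$. A nice
gluing is specific when $S_2$ has a Cohen-Macaulay tangent cone. Both
conditions involve $S_1$ and $p$ only through the number $b$, which
suggests the following problem:

\begin{quotation}
\textit{Question}. For which $S_2$, $q$ and $b$ do the gluing theorems
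of \cite{ams} hold, whatever the first curve may be?
\end{quotation}

The answer is given by the next definition.

\begin{definition}
Let $\lambda(S_2,q)$ be the least integer $\lambda$ such that
\[
\ord_2(\nu+jq)\leq\ord_2(\nu)+j\lambda
\quad\text{for all }\nu\in\Ap(S_2,q)\text{ and }j\geq1.
\]
The gluing $qS_1+pS_2$ is \emph{tame} if $b\geq\lambda(S_2,q)$.
\end{definition}

This integer exists, since $\ord_2(\nu+jq)\leq\nu+jq$ and the Ap\'ery
set is finite. Every specific gluing is tame, but not conversely.

\begin{example}
Let $S_2=\langle8,9,31\rangle=\langle8,9\rangle\cup\{31,39,47,55\}$ and
$q=16$. The order of $s$ is $\lfloor s/8\rfloor$ if
$s\in\langle8,9\rangle$, and $\lfloor s/8\rfloor-2$ for the other four
elements. Since $\ord_2(63)-\ord_2(47)=4$, a specific gluing needs
$b\geq4$. On the other hand, for $\nu\in\Ap(S_2,16)$ the difference
$\ord_2(\nu+16j)-\ord_2(\nu)$ is $2j+2$ if $\nu\in\{31,39\}$ and
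$j\geq2$, and is $2j$ otherwise. Hence $\lambda(S_2,16)=3$.
\end{example}

\begin{theorem}\label{tame}
Fix a numerical semigroup $S_2$, an element $q\in S_2$ of order at
least two, and an integer $b\geq2$. Let $S=qS_1+pS_2$ range over all
gluings in which $S_1$ is an arbitrary numerical semigroup and
$\ord_1(p)=b$. The following are equivalent.
\begin{enumerate}
\item[(a)] $b\geq\lambda(S_2,q)$.
\item[(b)] $h(z)=h_1(z)A_q(z)$ for every such $S$.
\item[(c)] $S$ has a Cohen-Macaulay tangent cone whenever $S_1$ has one.
\item[(d)] $H$ is non-decreasing whenever $H_1$ is non-decreasing.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a). Since $\ord_1(s-jp)\leq\ord_1(s)-jb$, the maximum in
\eqref{ord} is attained at $j=0$. Thus $\ord=\ord^0$, and
\eqref{expected} gives (b), which clearly implies (d). If no element of
$S_1$ jumps, then $\ord=\ord^0$ also gives $\ord(u+qm_1)=\ord(u)+1$ for
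all $u\in S$. The initial form of $t^{qm_1}$ is then a non-zero-divisor
in the one-dimensional associated graded ring of $K[[S]]$, and (c)
follows.

Now assume that (a) fails. Choose $\nu\in\Ap(S_2,q)$ and $j\geq1$ with
\begin{equation}\label{fail}
\ord_2(\nu+jq)>\ord_2(\nu)+jb,
\end{equation}
and with $j$ as small as possible. Let $e>j$ be a multiple of $q$, and
put $E=qe+1$ and $S_1=\langle e,E\rangle$. In $S_1$ the element
$ie+i'E$ with $i\geq0$ and $0\leq i'<e$ has order $i+i'$, so the
tangent cone is Cohen-Macaulay. The element $p=(b-1)e+E$ has order $b$
and is congruent to $1$ modulo $q$. Since $p>qe$, the least positive
element of $S$ is $qe$. Take $u=q(jp-e)+p\nu$. For $0\leq i<j$ the
element $(j-i)p-e$ lies in $S_1$ and has order $(j-i)b-1$, while for
$i\geq j$ it is negative. By \eqref{ord} and the minimality of $j$,
\[
\ord(u)=jb-1+\ord_2(\nu),\qquad
\ord(u+qe)\geq\ord_2(\nu+jq)\geq\ord(u)+2.
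\]
So $u$ jumps and (c) fails. That (d) also fails is shown by the
independent construction in Theorem \ref{decrease} below.
\end{proof}

For specific gluings, properties (c) and (d) were proved in \cite{jz}.
The necessity of (a) shows that the Cohen-Macaulay hypothesis in
\cite[Theorem 3.1]{ams} cannot be relaxed for any curve.

\begin{corollary}\label{converse}
A numerical semigroup $S_2$ has a Cohen-Macaulay tangent cone if and
only if every nice gluing $qS_1+pS_2$ in which $H_1$ is non-decreasing
has a non-decreasing Hilbert function.
\end{corollary}

\begin{proof}
If the tangent cone is Cohen-Macaulay, every nice gluing is tame.
Otherwise some element of $S_2$ jumps, so there are
$\nu\in\Ap(S_2,n_1)$ and $a\geq2$ with
$\ord_2(\nu+an_1)>\ord_2(\nu)+a$. For $q=an_1$ we have
$\nu\in\Ap(S_2,q)$, hence $\lambda(S_2,q)>a$. Apply Theorem \ref{tame}
with $b=a$. All the gluings considered there are nice.
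\end{proof}

\section{Monomial Curves Obtained by Arbitrary Gluings}

In this section we fix both curves and let the gluing vary. Although
$\lambda(S_2,q)\geq a$ tends to infinity with $q$, monotonicity is
guaranteed by a bound on $b$ that does not depend on $q$.

\begin{theorem}\label{main}
Let $S=qS_1+pS_2$ be any gluing, and suppose that $H_1$ is
non-decreasing. If $H(n)<H(n-1)$, then
\[
\ord_1(p)<n<r_1+r_2.
\]
In particular, $H$ is non-decreasing whenever
$\ord_1(p)\geq r_1+r_2-1$.
\end{theorem}

\begin{corollary}\label{finite}
If $H_1$ and $H_2$ are non-decreasing, then all but finitely many
gluings of $S_1$ and $S_2$ have non-decreasing Hilbert functions. Every
exception satisfies $\max(a,b)\leq r_1+r_2-2$, and therefore
\[
p\leq(r_1+r_2-2)m_l,\qquad q\leq(r_1+r_2-2)n_k.
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{main}, and then apply it again with the two curves
exchanged.
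\end{proof}

Our second bound depends only on the elements that jump.

\begin{definition}
For a numerical semigroup with least positive element $m$, let
$\delta$ be the maximum of $\ord(s+m)-2$ over all elements $s$ that
jump, with $\delta=0$ if there are none. We write $\delta_i$ for this
invariant of $S_i$.
\end{definition}

If $s$ jumps, then $s\neq0$ and $\ord(s+m)\leq r$, so
\begin{equation}\label{jump}
1\leq\ord(s)\leq\delta\leq r-2.
\end{equation}
In particular, $\delta=0$ if and only if the tangent cone is
Cohen-Macaulay.

\begin{theorem}\label{delta}
Let $S=qS_1+pS_2$ be any gluing, and suppose that $H_1$ and $H_2$ are
non-decreasing. If $\min(a,b)\geq\delta_1+\delta_2$, then $H$ is
non-decreasing. In particular, if $\delta_1+\delta_2\leq2$, then every
gluing of $S_1$ and $S_2$ has a non-decreasing Hilbert function.
\end{theorem}

To prove the two theorems, we regard the glued curve as a hypersurface
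section of the product of the two curves. Let
$P=K[S_1\times S_2]\subset K[t_1,t_2]$, and let $\mm$ be the ideal
generated by its nonconstant monomials. A monomial $t_1^{s_1}t_2^{s_2}$
of $P$ lies in $\mm^n$ exactly when $\ord_1(s_1)+\ord_2(s_2)\geq n$. We
put $\mm^n=P$ for $n\leq0$. By Lemma \ref{order}, the kernel of the
surjection $P\to K[S]$ given by $t_1\mapsto t^q$, $t_2\mapsto t^p$ is
\[
I=fP,\qquad f=t_1^p-t_2^q\in\mm^d,\qquad d=\min(a,b).
\]
Let $x=t_1^{m_1}$, $y=t_2^{n_1}$ and $J=(x,y)P$. The ring $P$ is a free
$K[x,y]$-module, with a monomial basis indexed by
$\Ap(S_1,m_1)\times\Ap(S_2,n_1)$. Let $B(n)$ be the number of pairs
$(\omega_1,\omega_2)$ in this set with
$\ord_1(\omega_1)+\ord_2(\omega_2)\leq n$, so that
$B(n)=\dim_K P/(J+\mm^{n+1})$.

For an ideal $N$ of $P$ put $N_i=N\cap\mm^i$. For a fixed $n\geq1$, let
$\HH_2(N),\HH_1(N),\HH_0(N)$ be the homology spaces, from left to
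right, of the complex
\[
0\longrightarrow N/N_{n-1}\xrightarrow{\ g\mapsto(-yg,\,xg)\ }
(N/N_n)^2\xrightarrow{\ (g,g')\mapsto xg+yg'\ }N/N_{n+1}
\longrightarrow0,
\]
and let $\chi(N)$ be its Euler characteristic. Complexes of this kind
are standard, see \cite{hm}. The next lemma adapts the idea of
\cite[Theorem 3.3]{put}, which covers the case $\delta_1=\delta_2=0$,
to surfaces whose tangent cones have any depth.

\begin{lemma}\label{koszul}
The number $\chi(P)$ is the coefficient of $z^n$ in
$h_1(z)h_2(z)/(1-z)$, and
\begin{align}
H(n)-H(n-1)&\geq\chi(P)-B(n-d)-\dim\HH_2(I)\label{first}\\
&\geq B(n)-B(n-d)-\dim\HH_1(P).\label{second}
\end{align}
\end{lemma}

\begin{proof}
We have $\chi(N)=\dim N_n/N_{n+1}-\dim N_{n-1}/N_n$. This gives the
first claim, because
$\sum_i\dim(\mm^i/\mm^{i+1})z^i=h_1(z)h_2(z)/(1-z)^2$. Since
$H(i)=\dim\mm^i/\mm^{i+1}-\dim I_i/I_{i+1}$, it also gives
\[
H(n)-H(n-1)=\chi(P)-\chi(I)\geq\chi(P)-\dim\HH_0(I)-\dim\HH_2(I).
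\]
Multiplication by $f$ maps $P/(J+\mm^{n+1-d})$ onto
$\HH_0(I)=I/(JI+I_{n+1})$. So $\dim\HH_0(I)\leq B(n-d)$, which proves
\eqref{first}. The injection $I/I_{n-1}\to P/\mm^{n-1}$ embeds
$\HH_2(I)$ in $\HH_2(P)$. Now \eqref{second} follows from
$\chi(P)=B(n)-\dim\HH_1(P)+\dim\HH_2(P)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $n\geq r_1+r_2$. A monomial $t_1^{s_1}t_2^{s_2}$ in
$\mm^{n+1}$ has $\ord_1(s_1)>r_1$ or $\ord_2(s_2)>r_2$, so it lies in
$x\mm^n$ or in $y\mm^n$. Hence $\mm^{n+1}=J\mm^n$. If
$xg+yg'\in\mm^{n+1}$, we can therefore change $g$ and $g'$ modulo
$\mm^n$ so that $xg+yg'=0$. As $P$ is free over $K[x,y]$, the pair
$(g,g')$ is then a multiple of $(-y,x)$. Thus $\HH_1(P)=0$, and
\eqref{second} gives $H(n)\geq H(n-1)$.

Suppose next that $n\leq b$. If $u=qs+p\nu$ has
$\ord(u)\neq\ord^0(u)$, then $s\in p+S_1$. Hence $\ord^0(u)\geq b$,
with equality only for $s=p$ and $\nu=0$, that is, for $u=pq$. By
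\eqref{ord}, $\ord(pq)=\max(a,b)$. So by \eqref{expected}, modulo
$z^{b+1}$,
\[
h(z)\equiv
\begin{cases}
h_1(z)A_q(z)&\text{if }a\leq b,\\
h_1(z)A_q(z)-z^b&\text{if }a>b.
\end{cases}
\]
The polynomial $h_1$ has non-negative coefficients and constant term
$1$. If $a>b$, the sum of $b$ of the terms in a longest expression of
$q$ has order $b$. It is smaller than $q$, so it lies in $\Ap(S_2,q)$,
and $z^b$ occurs in $A_q$. In both cases the coefficient of $z^n$ in
$h$ is non-negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{delta}]
We show that the right side of \eqref{first} is non-negative.

First, $\HH_2(I)=0$. Otherwise there is $g\in I\setminus\mm^{n-1}$ with
$xg,yg\in\mm^n$. Take a monomial $t_1^{s_1}t_2^{s_2}$ of $g$ outside
$\mm^{n-1}$. Its products with $x$ and with $y$ lie in the monomial
ideal $\mm^n$, so both $s_1$ and $s_2$ jump. By \eqref{jump},
$\delta_1,\delta_2\geq1$, and $\ord_i(s_i)\leq\delta_i<d$ for $i=1,2$.
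But $g$ is a multiple of $f$, so $s_1\in p+S_1$ or $s_2\in q+S_2$. Then
one of the two orders is at least $d$, a contradiction.

Next, let $\alpha_i(z)=\sum z^{\ord_i(\omega)}$, summed over the
Ap\'ery set of the least positive element $m$ of $S_i$. Let $B_i(j)$ be
the number of these $\omega$ of order at most $j$. We claim that
\begin{equation}\label{shift}
H_i(j)\geq B_i(j-\delta_i)\quad\text{for all }j\geq0.
\end{equation}
This is trivial for $j<\delta_i$. If $j-\delta_i$ is $0$ or $1$, then
$B_i(j-\delta_i)=H_i(j-\delta_i)\leq H_i(j)$. Let $j\geq\delta_i+2$. No
$s\in S_i$ satisfies $\ord_i(s)<j<\ord_i(s+m)$, by the definition of
$\delta_i$. So whenever $\ord_i(\omega)\leq j$, the set $\omega+\NN m$
contains an element of order exactly $j$. These sets are disjoint, so
$H_i(j)\geq B_i(j)$, and the claim follows.

Using \eqref{shift} twice, and the non-negativity of the coefficients
of $h_2$ and $\alpha_1$, we obtain the coefficientwise inequalities
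\[
\frac{h_1(z)h_2(z)}{1-z}\geq\frac{z^{\delta_1}\alpha_1(z)h_2(z)}{1-z}
\geq\frac{z^{\delta_1+\delta_2}\alpha_1(z)\alpha_2(z)}{1-z}.
\]
In degree $n$ they give
$\chi(P)\geq B(n-\delta_1-\delta_2)\geq B(n-d)$, as required. The last
statement of the theorem holds because $a,b\geq2$.
\end{proof}

\begin{example}
In $S_1=\langle4,5,11\rangle$ every $s\neq11$ has order
$\lfloor s/4\rfloor$. Only $11$ jumps, $\delta_1=1$, and $H_1$ takes
the values $1,3,3,4,4,\dots$. By Theorem \ref{delta}, every gluing of
this curve with itself, or with any monomial curve having a
Cohen-Macaulay tangent cone, has a non-decreasing Hilbert function.

Infinitely many of these gluings are not tame, and so not specific, in
either order of the two curves. Take $S_2=\NN$ and $p=4q-3$, where
$q\geq4$ and $3\nmid q$. Then $b=q-1<q=\lambda(\NN,q)$. Moreover
$11\in\Ap(S_1,p)$ and $\ord_1(11+p)=q+2$, so $\lambda(S_1,p)>q=a$.
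\end{example}

\section{Glued Monomial Curves with Decreasing Hilbert Functions}

It remains to complete the proof of Theorem \ref{tame} and to show that
the bounds of the last section are best possible. One construction does
both.

\begin{theorem}\label{decrease}
Let $D\geq3$ and $Q\geq1$ be integers. There is a numerical semigroup
$S_1$ with non-decreasing Hilbert function, $r_1=D$ and
$\delta_1=D-2$, containing for each $2\leq b<D$ an element
$p_b\equiv1\pmod Q$ of order $b$, with the following property.

Let $S_2$ be a numerical semigroup and let $q\in S_2$ be a divisor of
$Q$ of order at least two. Suppose that $\nu\in\Ap(S_2,q)$ and $j\geq1$
satisfy \eqref{fail}. Then the gluing $qS_1+p_bS_2$ has $H(n)<H(n-1)$
for every $n$ with
\[
\max\{\deg A_q+2,\ \ord_2(\nu)+jb\}\leq n<D.
\]
\end{theorem}

Taking $Q=q$ and $D$ large, we see that (d) fails whenever (a) fails in
Theorem \ref{tame}.

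We first construct $S_1$. Put $N_i=\binom{v+i-1}{i}$, and choose
$v\geq3$ so large that $N_D\geq N_2+\dots+N_{D-1}$. Let $W\geq2D$ be a
multiple of $Q$, and put
\[
e=W^v,\qquad C=DW,\qquad g_i=We+W^{i-1}\quad(1\leq i\leq v).
\]
For $\beta\in\NN^v$ write $|\beta|=\sum\beta_i$ and
$g(\beta)=\sum\beta_ig_i$. By uniqueness of expansions in base $W$, the
numbers $g(\beta)$ with $|\beta|\leq D$ are distinct modulo $e$. On the
$N_D$ vectors with $|\beta|=D$, choose a function $\gamma$ which takes
the value $i-1$ exactly $N_i$ times for each $2\leq i\leq D-1$, and is
$0$ elsewhere. In each residue class modulo $e$ we select one integer
$w$:
\begin{enumerate}
\item[(I)] $w=g(\beta)$, in the class of $g(\beta)$ with $|\beta|<D$;
\item[(II)] $w=g(\beta)-\gamma(\beta)e$, in the class of $g(\beta)$
with $|\beta|=D$;
\item[(III)] the integer $w$ with $Ce\leq w<(C+1)e$, in every other
class.
\end{enumerate}
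We call the integers of types (II) and (III) \emph{large}. They are at
least $(C-D+2)e$. Let $S_1$ be the union of all the sets $w+\NN e$.

\begin{lemma}\label{construction}
The set $S_1$ is a numerical semigroup with least positive element $e$.
For $i\geq0$,
\[
\ord_1(w+ie)=
\begin{cases}
|\beta|+i&\text{in type {\rm(I)}},\\
1+i&\text{in type {\rm(II)}, if }i<\gamma(\beta),\\
D+i-\gamma(\beta)&\text{in type {\rm(II)}, if }i\geq\gamma(\beta),\\
1+i&\text{in type {\rm(III)}}.
\end{cases}
\]
Consequently $r_1=D$, $\delta_1=D-2$, and
\begin{equation}\label{hone}
h_1(z)=1+(e-1-N_D)z+N_Dz^D,
\end{equation}
so that $H_1$ is non-decreasing.
\end{lemma}

\begin{proof}
The set $S_1$ contains every integer $\geq Ce$, and every nonzero $w$
is at least $We$. A sum of two nonzero selected integers is therefore
at least $Ce$, unless it is $g(\beta)+g(\beta')=g(\beta+\beta')$ with
$|\beta+\beta'|<D$. So $S_1$ is a numerical semigroup, generated by
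$e,g_1,\dots,g_v$ and the large integers.

Take a longest expression of an element in these generators. Let $u$ be
the sum of its terms different from $e$, and let $\kappa$ be their
number. Then $\ord_1(u)=\kappa$. This forces $u<(C+\kappa)e$, since
otherwise $u=(u-\kappa e)+\kappa e$ would have order at least
$\kappa+1$. If $\kappa\geq2$ and one of the terms is large, then
\[
u\geq\bigl(C-D+2+(\kappa-1)W\bigr)e\geq(C+\kappa)e.
\]
If $\kappa>D$, then $u\geq\kappa We\geq(C+\kappa)e$. Both cases are
thus impossible, and $u$ is either a single large generator or
$g(\beta)$ with $|\beta|=\kappa\leq D$. This leaves one possibility for
$(u,\kappa)$ in a class of type (I) or (III), and two in a class of
type (II). Since $\gamma(\beta)\leq D-2$, comparing them gives the
stated orders.

The elements that jump are the $g(\beta)-e$ with $|\beta|=D$ and
$\gamma(\beta)>0$, where the order passes from $\gamma(\beta)$ to $D$.
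Such elements exist, and every $w$ has order at most $D$. Hence $r_1=D$
and $\delta_1=D-2$. A class of type (I), (II) or (III) contributes
$z^{|\beta|}$, $z-z^{\gamma(\beta)+1}+z^D$ or $z$ to $h_1$,
respectively. By the choice of $\gamma$, the terms of degrees
$2,\dots,D-1$ cancel. As $h_1(1)=e$, we obtain \eqref{hone}. Finally,
$e\geq1+N_D$ because the classes above are distinct.
\end{proof}

\begin{proof}[Proof of Theorem \ref{decrease}]
Let $\pi=(1,b-1,0,\dots,0)\in\NN^v$ and $p=p_b=g(\pi)$. Then
$p\equiv1\pmod W$, and $\ord_1(p)=b$ by Lemma \ref{construction}. We
compute $h(z)$ modulo $z^D$.

Suppose that $\ord_1(s)<D$ and that $s-cp\in S_1$ for some $c\geq1$. No
expression of $s-cp$ contains a large generator, for otherwise
$s\geq(C-D+2+W)e\geq(C+D)e$ would have order greater than $D$. So
\[
s=g(\beta)+ie,\qquad \beta\geq c\pi,\qquad |\beta|+i<D,
\]
where vectors are compared coordinatewise. The residue of $s$ modulo
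$e$ determines $\beta$, and hence $s$ determines $i$. Conversely, for
every such $(\beta,i)$, Lemma \ref{construction} gives
$\ord_1(s)=|\beta|+i$ and $\ord_1(s-cp)=\ord_1(s)-cb$.

For $\mu\in\Ap(S_2,q)$ and $c\geq1$, put
\[
\varepsilon_c(\mu)=\max_{0\leq c'\leq c}
\bigl(\ord_2(\mu+c'q)-\ord_2(\mu)-c'b\bigr)\geq0.
\]
If $s$ is as above and $c$ is the largest integer with
$\beta\geq c\pi$, then \eqref{ord} reads
\[
\ord(qs+p\mu)=\ord^0(qs+p\mu)+\varepsilon_c(\mu).
\]
Every other $u\in S$ has $\ord(u)=\ord^0(u)$ or
$\ord(u)\geq\ord^0(u)\geq D$. The pairs $(\beta,i)\in\NN^{v+1}$ with a
given largest $c$, counted by $|\beta|+i$, have generating function
$z^{cb}(1-z^b)/(1-z)^{v+1}$. Together with \eqref{expected}, this gives
\[
h(z)\equiv h_1(z)A_q(z)-\sum_{\mu}\sum_{c\geq1}z^{\ord_2(\mu)+cb}\,
\frac{(1-z^{\varepsilon_c(\mu)})(1-z^b)}{(1-z)^v}\pmod{z^D}.
\]
By \eqref{hone}, the product $h_1A_q$ has no term of degree $n$ for
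$\deg A_q+2\leq n<D$. Every summand of the double sum has non-negative
coefficients. By \eqref{fail} we have $\varepsilon_j(\nu)>0$. Since
$v\geq3$, the summand with $(\mu,c)=(\nu,j)$ has a positive coefficient
in every degree $n\geq\ord_2(\nu)+jb$. So the coefficient of $z^n$ in
$h$ is negative throughout the stated range.
\end{proof}

Consider now the gluings with $S_2=\NN$, for which $a=q=\lambda(\NN,q)$
and $r_2=\delta_2=0$. If $H_1$ is non-decreasing, then Theorem
\ref{tame}, together with Theorem \ref{main} for the two curves
exchanged, shows that $H(n)<H(n-1)$ is possible only when
$2\leq b<q<n<r_1$. All of these possibilities occur for a single curve.

\begin{corollary}\label{sharp}
For every $D\geq5$ there is a numerical semigroup $S_1$ with
non-decreasing Hilbert function, $r_1=D$ and $\delta_1=D-2$, such that
for all $2\leq b<q\leq D-2$ some gluing $qS_1+p\NN$ with $\ord_1(p)=b$
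satisfies
\[
H(q)>H(q+1)>\dots>H(D-1).
\]
In particular, neither the bound $r_1+r_2-1$ in Theorem \ref{main} nor
the bound $\delta_1+\delta_2$ in Theorem \ref{delta} can be lowered by
one.
\end{corollary}

\begin{proof}
Apply Theorem \ref{decrease} with $Q=D!$ and $S_2=\NN$. Here
$\deg A_q=q-1$, and \eqref{fail} holds for $\nu=0$ and $j=1$. For
$b=D-3$ and $q=D-2$ we have $\min(a,b)=\delta_1+\delta_2-1$ and
$a=r_1+r_2-2$. The first equality proves the claim about Theorem
\ref{delta}. The second proves the claim about Theorem \ref{main},
after exchanging the two curves.
\end{proof}

\begin{remark}\label{four}
A glued monomial curve in affine 4-space comes either from two plane
curves, or from a curve in 3-space and $\NN$. In the first case
$\delta_1=\delta_2=0$, and the Hilbert function is non-decreasing. In
the second case $H_1$ is non-decreasing by Elias' theorem on
one-dimensional Cohen-Macaulay rings of embedding dimension three
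\cite{elias}. So for each three-generated $S_1$, only the finitely many
gluings with
\[
2\leq\ord_1(p)<q\leq r_1-2\quad\text{and}\quad\ord_1(p)<\delta_1
\]
can fail to have a non-decreasing Hilbert function. We do not know
whether such a failure ever occurs.
\end{remark}

\end{document}
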